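\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{assum}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\dd}{{\rm d}}
\newcommand{\Tan}{{\rm T}}
\newcommand{\Lie}{{\rm L}}
\newcommand{\vf}{\mathfrak{X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cP}{{\cal P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lag}{\pounds}
\newcommand{\proof}{\noindent( {\sl Proof} )\quad}
\newcommand{\qed}{\hfill\rule{1.2ex}{1.2ex}\par\medskip}

\begin{document}

\title{THE CONSTRAINTS OF SINGULAR LAGRANGIAN SYSTEMS\\
ON JET BUNDLES: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of de Le\'on, Mar\'\i n-Solano, Marrero,
Mu\~noz-Lecanda and Rom\'an-Roy which characterizes the constraint functions of a
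singular time-dependent system. We differentiate once the equation that defines the
orthogonal vector fields, and the rest is linear algebra. The argument covers every
step of the constraint algorithm, whereas the original one is carried out for the first
step only. For the later steps the original statement is false. We give a counterexample,
and prove the theorem with tangency to the first constraint submanifold in place of
tangency to the current one. Finally, the theorems of the same authors on the Dirac
bracket are also given short proofs.
\end{abstract}

\begin{flushright}
AMS s.\,c.\,(2020): 53D05, 58A20, 70G45, 70H45.
\end{flushright}

\tableofcontents

\section{Introduction}

The equations of motion of a singular Lagrangian can usually be solved only on a part of
the phase space. Dirac \cite{Dir} found this part by requiring, repeatedly, that the
constraints already known be preserved in time. Each round may produce new constraints
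and may fix some of the arbitrary functions in the solution. One needs explicit formulas
for the constraints in order to classify them and to construct the Dirac bracket.

A geometric form of the procedure is due to Gotay, Nester and Hinds \cite{GNH}, and it was
developed for autonomous systems in \cite{GN,GP,MR}, among other works. Time-dependent
Lagrangians were treated in \cite{CLM} for a trivial configuration bundle, and by de
Le\'on, Mar\'\i n-Solano, Marrero, Mu\~noz-Lecanda and Rom\'an-Roy \cite{LMMMR} for an
arbitrary one. Later work includes a framework for general time-dependent singular
equations \cite{GM}, an extension to field theories \cite{PM}, and the regularization of
these systems \cite{Reg}.

In \cite{LMMMR}, the Lagrangian and Hamiltonian equations are both instances of
\begin{equation}\label{eq}
i(X)\Omega=0\quad,\quad i(X)\eta=1\ ,
\end{equation}
where $\Omega$ is a closed $2$-form and $\eta$ is the time form on a fibered manifold $F$.
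The constraint algorithm gives submanifolds $F=C_0\supset C_1\supset\cdots$. The central
result, Theorem 3 of \cite{LMMMR}, describes the functions which define $C_{i+1}$ in
$C_i$ in three equivalent ways, and shows which stability conditions fix the undetermined
part of the solution. (Statements and numbering are those of the arXiv version.) It is
proved there for $i=1$, by several pages of computation with the splitting of $\Omega$ given by a
connection, and it is then asserted for every $i$.

Here we prove it for every $i$ from one identity (Lemma \ref{key}), which is the exterior
derivative of the equation defining the vector fields orthogonal to $C_{i-1}$. This
identity has two consequences. The first is a symmetry which tells us the two kernels of
the linear system of stability conditions. The second is the formula for the constraints
in terms of Lie brackets.

The statement in \cite{LMMMR} cannot be proved exactly as it stands, and our Theorem
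\ref{main} departs from it in the following points, each of which is necessary.
\begin{itemize}
\item For $i\geq2$, the orthogonal vector fields which give new constraints are those
whose vertical part is tangent to $C_1$. In \cite{LMMMR} only those tangent to $C_i$ are
taken, and this loses a constraint already for the Lagrangian $\frac12\dot q^2-\lambda q$
(Example 1).
\item For $i\geq2$, the bracket formula must be written with a connection tangent to
$C_{i-1}$ (Remark \ref{compare}).
\item The differentials of the constraints must define the tangent spaces of the
constraint submanifolds. This is used in \cite{LMMMR} without being listed as a hypothesis,
and the theorem fails without it (Example 2).
\end{itemize}
For $i=1$ we obtain exactly the conclusions of \cite{LMMMR}. For every $i$, one of the two
rank hypotheses made there is no longer needed.

Section 2 contains the proof, and Section 3 its Lagrangian and Hamiltonian versions.
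In Section 4 we prove, with no change in their conclusions, the two theorems of
\cite{LMMMR} on the Dirac bracket. The examples are in Section 5. The second order
differential equation problem is not considered.

The framework and Proposition \ref{cons} come from \cite{GNH,LMMMR}, and the treatment of
stability as a linear system goes back to Dirac (see also \cite{GP,GM}). The case $i=1$ of
the symmetry (\ref{sym}) is obtained in \cite{LMMMR} by a longer route. For higher $i$, the
closest result that we know is that of Loran and Shirzad \cite{LS}, who use the Jacobi
identity to relate the Poisson brackets along a chain of Dirac constraints. No result of
these papers is assumed in our proofs.

All objects are smooth. Vector fields need only be defined locally, and those given along
a submanifold are extended arbitrarily.

\section{The general case}

\subsection{Statement of the problem}

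Let $F\to B$ be a fibered manifold with $\dim B=1$, let $\eta$ be the pull-back of a volume
form on $B$, and let $\Omega$ be a closed $2$-form on $F$. A {\sl solution at} $x$ is a
vector $X\in\Tan_xF$ satisfying (\ref{eq}). We look for a submanifold having a tangent
solution at each of its points.

Fix a connection; that is, a vector field $\cY$ with $\eta(\cY)=1$. Put
\[
\gamma=i(\cY)\Omega\ ,\quad \omega=\Omega-\eta\wedge\gamma\ ,\quad
\flat(u)=i(u)\omega+\eta(u)\eta\ ,\quad \Tan_x^\perp C=[\flat(\Tan_xC)]^0\ ,
\]
where $C$ is a submanifold and $^0$ denotes the annihilator. Let $\vf^\perp(C)$ be the set of
vector fields on $F$ whose values along $C$ lie in $\Tan^\perp C$. For a vector or a vector
field $Z$ we write
\[
Z^V=Z-\eta(Z)\cY\quad,\quad \chi_Z=i(Z)(\eta-\gamma)\ .
\]
Expanding the definitions,
\begin{equation}\label{flat}
\langle\flat(u),Z\rangle=\chi_Z\,\eta(u)-\Omega(Z^V,u)\ ,
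\end{equation}
and therefore
\begin{equation}\label{perp}
Z\in\Tan_x^\perp C\quad\Longleftrightarrow\quad
i(Z^V)\Omega=\chi_Z\,\eta\ \mbox{ on }\Tan_xC\ .
\end{equation}
Since $\langle\flat(Z),Z\rangle=\eta(Z)^2$, we have
$\Tan^\perp F=\ker\flat=\ker\omega\cap\ker\eta$. In particular, every $Y\in\Tan^\perp F$
is vertical and satisfies $i(Y)\Omega=\chi_Y\eta$.

\subsection{The constraint algorithm}

Starting from $C_0=F$, define
\[
C_{i+1}=\{x\in C_i\ \mid\ \Tan_xC_i\mbox{ contains a solution}\}\ .
\]

\begin{assum}\label{a1}
Each $C_i$ is an embedded submanifold, along which $\Tan^\perp C_i$ has constant rank.
\end{assum}

\begin{prop}\label{cons}
A vector $u$ is a solution if, and only if, $\flat(u)=\eta-\gamma$. Hence $C_{i+1}$ is the
zero set in $C_i$ of the functions $\chi_Z$, $Z\in\vf^\perp(C_i)$.
\end{prop}
\proof
By (\ref{flat}), $\flat(u)=\eta-\gamma$ means that $\Omega(Z^V,u)=\chi_Z(\eta(u)-1)$ for
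every $Z$. This holds for a solution. Conversely, $Z=\cY$ gives $\eta(u)=1$; then
$i(u)\Omega$ vanishes on $\ker\eta$ and on $u$, so it is zero. Thus $x\in C_i$ belongs to
$C_{i+1}$ exactly when $(\eta-\gamma)_x\in\flat(\Tan_xC_i)=(\Tan_x^\perp C_i)^0$.
\qed

\begin{assum}\label{a2}
For every $i\geq1$ and $x\in C_i$,
\[
\Tan_xC_i=\{u\in\Tan_xC_{i-1}\ \mid\ u(\chi_Z)=0\mbox{ for every }
Z\in\vf^\perp(C_{i-1})\}\ .
\]
\end{assum}

Assumption \ref{a1} is made in \cite{LMMMR}. Assumption \ref{a2} is used there, for
instance, in the proof of item 2 of Proposition 2.

If $x\in C_i$ and $u\in\Tan_xC_{i-1}$, then $u(\chi_Z)$ depends only on the value
$Z_x\in\Tan^\perp_xC_{i-1}$, and does so linearly. Indeed, $\chi_{fZ}=f\chi_Z$ and
$\chi_Z(x)=0$. We may therefore use this notation for single vectors $Z$. Note also that
$\Tan_x^\perp C_{i-2}\subset\Tan_x^\perp C_{i-1}$, where we agree that
$\Tan^\perp C_{-1}=0$.

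\subsection{Stability of the solutions. Characterization of the constraints}

\begin{lem}\label{key}
Let $i\geq1$, $x\in C_i$ and $Z\in\vf^\perp(C_{i-1})$. The following hold at $x$.
\begin{enumerate}
\item If $Y\in\vf^\perp(F)$ and $Y_x\in\Tan_xC_{i-1}$, then
\begin{equation}\label{sym}
Y(\chi_Z)=Z^V(\chi_Y)\ .
\end{equation}
\item If the vector field $X$ is a solution along $C_1$, $X_x\in\Tan_xC_{i-1}$ and
$Z^V_x\in\Tan_xC_1$, then
\begin{equation}\label{bra}
\Omega([X,Z^V],u)=\eta(u)X(\chi_Z)-u(\chi_Z)\quad,\quad
\mbox{for every }u\in\Tan_xC_{i-1}\ .
\end{equation}
\end{enumerate}
\end{lem}
\proof
Put $W=Z^V$. By (\ref{perp}), the pull-back of $i(W)\Omega-\chi_Z\eta$ to $C_{i-1}$ is zero.
Hence so is the pull-back of its exterior derivative, $\Lie(W)\Omega-\dd\chi_Z\wedge\eta$.
We evaluate this on $A_x,u\in\Tan_xC_{i-1}$, where $A$ is a vector field, using
$i(A)\Lie(W)=\Lie(W)i(A)+i([A,W])$:
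\begin{equation}\label{id}
\langle\Lie(W)i(A)\Omega,u\rangle+\Omega([A,W],u)=\eta(u)A(\chi_Z)-\eta(A)u(\chi_Z)\ .
\end{equation}

1. Take $A=Y$, and let $u$ be a solution in $\Tan_xC_{i-1}$. As $i(Y)\Omega=\chi_Y\eta$ and
$\Lie(W)\eta=0$, the first term is $W(\chi_Y)$. The second term is zero, and the
right-hand side is $Y(\chi_Z)$.

2. Take $A=X$. The first term is zero, because $i(X)\Omega$ vanishes at every point of
$C_1$ and $W_x$ is tangent to $C_1$.
\qed

For $x\in C_1$, consider the bilinear form
\[
b(Y,Z)=Z^V(\chi_Y)\quad,\quad Y\in\Tan_x^\perp F\ ,\ Z\in\Tan_xF\ .
\]

\begin{lem}\label{ker}
\begin{enumerate}
\item $b(\,\cdot\,,Z)=0$ if, and only if, $Z^V\in\Tan_xC_1$.
\item Let $m\geq0$ and $x\in C_1\cap C_m$. A vector $Y\in\Tan_x^\perp F$ is tangent to $C_m$
if, and only if, $b(Y,\,\cdot\,)$ vanishes on $\Tan_x^\perp C_{m-1}$.
\end{enumerate}
\end{lem}
\proof
Item 1 is Assumption \ref{a2} for $i=1$. Item 2 is trivial for $m=0$, and we use
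induction. For $m\geq1$, either condition implies that $Y\in\Tan_xC_{m-1}$ (the second one by the
induction hypothesis). Then $b(Y,Z)=Y(\chi_Z)$ for $Z\in\Tan_x^\perp C_{m-1}$, by
(\ref{sym}), and the two conditions are equivalent by Assumption \ref{a2}.
\qed

For $x\in C_i$, define
\[
N^{(i)}_x=\{Z\in\Tan_x^\perp C_{i-1}\ \mid\ Z^V\in\Tan_xC_1\}\ .
\]

\begin{teor}\label{main}
Suppose that Assumptions \ref{a1} and \ref{a2} hold, and let $i\geq1$. Let
$\{Z_1,\ldots,Z_s\}$ be a local basis of $\Tan^\perp C_{i-1}$ whose first $r$ elements span
$N^{(i)}$ along $C_i$. Let $X$ be a vector field which is a solution along $C_1$ and is
tangent to $C_{i-1}$ at the points of $C_i$. Thus the general solution in $\Tan_xC_{i-1}$,
for $x\in C_i$, is $X_x+Y$, with undetermined part $Y\in\Tan_x^\perp F\cap\Tan_xC_{i-1}$.
\begin{enumerate}
\item Locally, $C_{i+1}$ is the zero set in $C_i$ of each of the following families of
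functions:
\begin{enumerate}
\item[{\rm (a)}] $i(Z)(\eta-\gamma)$, for $Z\in\vf^\perp(C_i)$.
\item[{\rm (b)}] $\Lie(X)[i(Z_j)(\eta-\gamma)]$, for $j=1,\ldots,r$.
\item[{\rm (c)}] $i([X,Z_j^V])\gamma'+\Lie(\cY')[i(Z_j^V)\gamma']$, for $j=1,\ldots,r$,
where $\cY'$ is any connection tangent to $C_{i-1}$ and $\gamma'=i(\cY')\Omega$.
\end{enumerate}
If $\cY$ is tangent to $C_{i-1}$, as it always is for $i=1$, the functions {\rm (c)} are
equal on $C_i$ to
\begin{equation}\label{c}
i([X,Z_j])\gamma+\Lie(\cY)[i(Z_j)\gamma]\ .
\end{equation}
\item The stability conditions
\[
\Lie(X+Y)[i(Z_k)(\eta-\gamma)]=0\quad,\quad k=r+1,\ldots,s\ ,
\]
determine $Y$ up to an arbitrary element of $\Tan_x^\perp F\cap\Tan_xC_i$. They are
compatible at every point of $C_{i+1}$, where they make $X+Y$ tangent to $C_i$. They are
compatible at every point of $C_i$ if the basis contains a basis of $\Tan^\perp C_{i-2}$,
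which is no restriction for $i=1$.
\end{enumerate}
\end{teor}
\proof
Item 1(a) is Proposition \ref{cons}. Fix $x\in C_i$ and write $\chi_a=\chi_{Z_a}$.

{\sl Items 1(b) and 2.} For $Y\in\Tan_x^\perp F\cap\Tan_xC_{i-1}$, (\ref{sym}) gives
\begin{equation}\label{stab}
(X+Y)(\chi_a)=X(\chi_a)+b(Y,Z_a)\quad,\quad a=1,\ldots,s\ .
\end{equation}
By Assumption \ref{a2}, $x\in C_{i+1}$ if, and only if, some such $Y$ makes all these
numbers zero. By Lemma \ref{ker}, the forms $b(\,\cdot\,,Z_j)$ with $j\leq r$ are zero, so
the functions (b) vanish on $C_{i+1}$.

By the same lemma, the forms $b(\,\cdot\,,Z_k)$ with $k>r$ are linearly independent on
$\Tan_x^\perp F$, and their common kernel is $\Tan_x^\perp F\cap\Tan_xC_i$. Hence there is
$Y\in\Tan_x^\perp F$, unique modulo this kernel, such that
\[
b(Y,Z_k)=-X(\chi_k)\quad,\quad k=r+1,\ldots,s\ .
\]
It solves the stability conditions provided that it is tangent to $C_{i-1}$; that is,
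provided that $b(Y,Z)=0$ for every $Z\in\Tan_x^\perp C_{i-2}$. For these $Z$ we have
$X(\chi_Z)=0$, since $X_x$ is tangent to $C_{i-1}$.

If the functions (b) vanish at $x$, then $b(Y,Z)=-X(\chi_Z)$ for all
$Z\in\Tan_x^\perp C_{i-1}$. So $Y$ is tangent to $C_{i-1}$, all the numbers (\ref{stab})
are zero, and $x\in C_{i+1}$. If, instead, some of the $Z_a$ form a basis of
$\Tan^\perp_xC_{i-2}$, then for each of them $b(Y,Z_a)$ is either $0$ or $-X(\chi_a)=0$, and
again $Y$ is tangent to $C_{i-1}$.

{\sl Item 1(c).} Evaluating (\ref{perp}) on $\cY'$ gives $\chi_j=-\gamma'(Z_j^V)$ on
$C_{i-1}$. Then (\ref{bra}), with $u=\cY'_x$, reads
\[
\gamma'([X,Z_j^V])+\cY'(\gamma'(Z_j^V))=-X(\chi_j)\ ,
\]
so on $C_i$ the functions (c) are minus the functions (b). If $\cY$ is tangent to
$C_{i-1}$ we may take $\cY'=\cY$. In this case
$\eta(Z_j)=\langle\flat(\cY),Z_j\rangle=0$, so $Z_j^V=Z_j$ on $C_{i-1}$. As $X_x$ and $\cY_x$ are
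tangent to $C_{i-1}$, we obtain (\ref{c}).
\qed

\begin{remark}
{\rm The data in the theorem always exist locally. By Assumption \ref{a1}, $\flat$ has
constant rank on each $\Tan C_m$. Hence there is a smooth solution along $C_i$ tangent to
$C_{i-1}$, and it extends to a section $X$ of the affine bundle of solutions over $C_1$.
By Lemma \ref{ker}, the codimension of $N^{(i)}$ in $\Tan^\perp C_{i-1}$ equals that of
$\ker\flat\cap\Tan C_i$ in $\ker\flat$, so $N^{(i)}$ has constant rank. For $i\geq2$ we have
$N^{(i)}\cap\Tan^\perp C_{i-2}=N^{(i-1)}$ along $C_i$, so the basis can be chosen to contain
one of $\Tan^\perp C_{i-2}$. Finally, $\cY'$ exists because $\eta$ does not vanish on
$\Tan_xC_{i-1}$ for $x\in C_i$.}
\end{remark}

\begin{remark}\label{compare}
{\rm Theorem 3 of \cite{LMMMR} has $\Tan^\perp C_{i-1}\cap\Tan C_i$ in place of $N^{(i)}$,
and assumes that this intersection has constant rank. Its elements are vertical, because
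$\eta(Z)^2=\langle\flat(Z),Z\rangle=0$, so it is contained in $N^{(i)}$. The two spaces are
equal for $i=1$. Thus the functions (b) listed in \cite{LMMMR} are always constraints, and
the list is complete whenever the two spaces are equal. Example 1 shows that it can be
incomplete for $i=2$.

Moreover, (\ref{c}) is stated in \cite{LMMMR} for every $\cY$. But adding to $Z_j$ a field
$fU$, with $f=0$ on $C_{i-1}$, changes (\ref{c}) by $\cY(f)\gamma(U)$ on $C_i$. So
(\ref{c}) can take any value at a point where $\gamma\neq0$ and $\cY$ is not tangent to
$C_{i-1}$.}
\end{remark}

The three families are equivalent in a stronger sense than having the same zeros. The
following supplement extends Corollary 2 of \cite{LMMMR} from $i=1$ to every $i$.

\begin{corol}
Along $C_i$, the distribution $\Tan^\perp C_i$ is spanned by $\Tan^\perp C_{i-1}$ and the
vector fields
\[
Z_j'=[X,Z_j^V]+\big(X(\chi_j)+\gamma([X,Z_j^V])\big)\,\cY\quad,\quad j=1,\ldots,r\ ,
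\]
and $\chi_{Z'_j}=X(\chi_j)$. Hence {\rm (a)}, {\rm (b)} and {\rm (c)} generate locally the
same ideal of functions on $C_i$.
\end{corol}
\proof
Let $x\in C_i$. As $\eta(X)=1$ on $C_1$, we have $\eta([X,Z_j^V])=-Z_j^V(\eta(X))=0$ at $x$.
So $(Z_j')^V=[X,Z_j^V]$ and $\chi_{Z_j'}=X(\chi_j)$ at $x$. Now (\ref{flat}) and (\ref{bra})
give $\langle\flat(u),Z_j'\rangle=u(\chi_j)$ for $u\in\Tan_xC_{i-1}$, and therefore
$Z'_j\in\Tan_x^\perp C_i$.

Conversely, let $Z'\in\Tan_x^\perp C_i$. By Assumption \ref{a2}, there is
$Z\in\Tan_x^\perp C_{i-1}$ such that $\langle\flat(u),Z'\rangle=u(\chi_Z)$ for every
$u\in\Tan_xC_{i-1}$. Then, by (\ref{sym}), $b(\,\cdot\,,Z)$ vanishes on
$\ker\flat\cap\Tan_xC_{i-1}$. By Lemma \ref{ker}, it is equal to $b(\,\cdot\,,Z'')$ for
some $Z''\in\Tan_x^\perp C_{i-2}$. Thus $Z-Z''=\sum_{j\leq r}c^jZ_j$, and as
$u(\chi_{Z''})=0$, we get $Z'-\sum_{j\leq r}c^jZ'_j\in\Tan_x^\perp C_{i-1}$.
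\qed

\section{Lagrangian and Hamiltonian formalisms}

Let $E\to B$ be a configuration fibered manifold, and let $(t,q^\rho,v^\rho)$ be natural
coordinates on $J^1E$, with $\eta=\dd t$. A Lagrangian $\lag$ defines the
Poincar\'e-Cartan forms
\[
\Theta_{\cal L}=\frac{\partial\lag}{\partial v^\rho}(\dd q^\rho-v^\rho\dd t)+\lag\,\dd t
\quad,\quad\Omega_{\cal L}=-\dd\Theta_{\cal L}
\]
(repeated indices $\rho$ are summed). The dynamical Lagrangian equations are (\ref{eq})
for $(J^1E,\Omega_{\cal L},\eta)$. In the almost regular case, the image of the Legendre map
$p_\rho=\partial\lag/\partial v^\rho$ is a submanifold $\cP$ of the momentum bundle $J^{1*}E$,
and $\Theta_{\cal L}$ is the pull-back of a form $\Theta_{{\rm h}_0}$ on $\cP$. The Hamilton
equations are (\ref{eq}) for $(\cP,\Omega_{{\rm h}_0},\eta)$, where
$\Omega_{{\rm h}_0}=-\dd\Theta_{{\rm h}_0}$.

Both $2$-forms are closed, and no condition on $\dim F$ was used in Section 2. Hence:

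\begin{corol}
Under Assumptions \ref{a1} and \ref{a2}, Proposition \ref{cons} and Theorem \ref{main}
characterize all the generations of dynamical Lagrangian constraints, for
$(F,\Omega)=(J^1E,\Omega_{\cal L})$, and of Hamiltonian constraints, for
$(F,\Omega)=(\cP,\Omega_{{\rm h}_0})$.
\end{corol}

These are Theorems 4 and 7 of \cite{LMMMR}, amended as in Remark \ref{compare}.

\section{Dirac brackets}

\subsection{First and second class constraints}

A connection $\partial_t+\cY^\rho\partial_{q^\rho}$ in $E\to B$ defines on $J^{1*}E$ the form
$\tilde\Theta=p_\rho(\dd q^\rho-\cY^\rho\dd t)$. The form
$\tilde\omega=-\dd\tilde\Theta$ is closed and is nondegenerate on $\ker\eta$. Let $R$ be the
Reeb vector field, given by $i(R)\tilde\omega=0$ and $\eta(R)=1$. For a covector $\alpha$,
define $\sharp\alpha$ by
\[
i(\sharp\alpha)\tilde\omega=\alpha-\alpha(R)\eta\quad,\quad\eta(\sharp\alpha)=0\ .
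\]
Then $\alpha(\sharp\beta)=\tilde\omega(\sharp\alpha,\sharp\beta)$ is skew-symmetric. We write
$X_G=\sharp\dd G$ and $\{G,H\}=X_H(G)$.

The Hamiltonian function is defined on $\cP$ by
$\Theta_{{\rm h}_0}=\tilde\Theta|_{\cP}-h\eta$. Extend $h$ arbitrarily to $J^{1*}E$, and put
$\Omega_h=\tilde\omega+\dd h\wedge\eta$ and $E_h=R+X_h$. Then $\Omega_{{\rm h}_0}$ is the
pull-back of $\Omega_h$ to $\cP$, the form $\Omega_h$ is nondegenerate on $\ker\eta$, and
the definitions give
\begin{equation}\label{Eh}
i(E_h)\Omega_h=0\quad,\quad i(\sharp\alpha)\Omega_h=\alpha-\alpha(E_h)\eta\ .
\end{equation}

Let $P_f\subset\cP$ be the final constraint submanifold, which has a tangent solution at
each point. As in \cite{LMMMR}, suppose that $\Tan P_f\cap\sharp((\Tan P_f)^0)$ and
$\Tan P_f\cap\sharp((\Tan\cP)^0)$ have constant rank along $P_f$. Let
\[
K=\{\alpha\in(\Tan P_f)^0\ \mid\ \sharp\alpha\in\Tan P_f\}\ ,
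\]
which is the kernel of the form $\alpha(\sharp\beta)$ on $(\Tan P_f)^0$. The map $\sharp$ is
injective on $(\Tan P_f)^0$, since $\eta$ does not vanish on $\Tan P_f$. So $K$ and
$K\cap(\Tan\cP)^0$ have constant rank, and $(\Tan P_f)^0$ has a local frame containing a
frame of $K$ and a frame of $(\Tan\cP)^0$.

Such a frame consists of differentials of constraints defining $P_f$, and those in
$(\Tan\cP)^0$ may be taken to vanish on $\cP$. Fix any set of constraints of this kind. The
ones with differential in $K$ are {\sl first class}. The others, $\varphi_a$, are
{\sl second class}, and the matrix $(\{\varphi_a,\varphi_{a'}\})$ is regular on $P_f$, because
the $\dd\varphi_a$ span a complement of $K$.

On the open set $U$ where this matrix is regular, let $D=\bigcap_a\ker\dd\varphi_a$. Then
$\Tan U=D\oplus\sharp(D^0)$. If $\PP$ is the projector onto $D$, the {\sl Dirac bracket} is
\[
\{G,H\}_D=\tilde\omega(\PP X_G,\PP X_H)\ .
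\]

\subsection{Solutions of the dynamics and evolution of an observable}

Item 1 below is Theorem 14 of \cite{LMMMR}, and the other items are Theorem 15.
For item 2 we use the classical description of the Dirac bracket as the Poisson bracket of the
second class submanifolds (see \cite{Sn}).

\begin{teor}
\begin{enumerate}
\item Along $P_f$, the vector field $\PP E_h$ is tangent to $P_f$ and solves the Hamilton
equations.
\item $\{\ ,\ \}_D$ is a Poisson bracket, for which the Hamiltonian vector field of $G$ is
$\PP X_G$.
\item If $G$ extends a function $g$ on $P_f$, the evolution of $g$ along $\PP E_h$ is
$\dot g=[(\PP R)(G)+\{G,h\}_D]|_{P_f}$.
\item If $X_G\in\sharp(D^0)$ on $U$, as happens for $G=\varphi_a$, then $G$ is a Casimir
function. If $X_G$ is tangent to $P_f$, then $\{G,H\}_D=\{G,H\}$ on $P_f$, for every $H$.
\end{enumerate}
\end{teor}
\proof
1. Let $X\in\Tan_xP_f$ be a solution and $\alpha=i(X)\Omega_h$. Since $\alpha$ annihilates
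$\Tan_x\cP$, we can write $\alpha=\alpha_1+\alpha_2$, with $\alpha_1\in K$ and
$\alpha_2\in D^0\cap(\Tan_x\cP)^0$. By (\ref{Eh}), $\alpha(E_h)=0$, so $X$ and
$E_h+\sharp\alpha$ have the same contractions with $\Omega_h$ and $\eta$, and are equal. Thus
\[
E_h+\sharp\alpha_2=X-\sharp\alpha_1\in\Tan_xP_f\subset D_x\ ,
\]
and this vector is $\PP E_h$. Applying $\alpha_2$ to it gives $\alpha_2(E_h)=0$. Then
(\ref{Eh}) gives $i(\PP E_h)\Omega_h=\alpha_2$, which vanishes on $\Tan_x\cP$. Also
$\eta(\PP E_h)=1$.

2. The splitting $\ker\eta=(D\cap\ker\eta)\oplus\sharp(D^0)$ is orthogonal for
$\tilde\omega$. Hence the level sets of $(t,\varphi_a)$, whose tangent spaces are
$D\cap\ker\eta$, are symplectic. The field $\PP X_G$ is tangent to them, and for $u$ tangent
to them, $\tilde\omega(\PP X_G,u)=\tilde\omega(X_G,u)=u(G)$. So on each level set $\PP X_G$ is
the Hamiltonian vector field of $G$, and $\{\ ,\ \}_D$ is the Poisson bracket of the
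symplectic form. In particular, $\{H,G\}_D=(\PP X_G)(H)$.

3 and 4. These follow from the last formula, since $\PP E_h=\PP R+\PP X_h$, while $\PP$ is
zero on $\sharp(D^0)$ and is the identity on $\Tan P_f$.
\qed

\section{Examples}

In both examples $E=\mathbb{R}\times\mathbb{R}^2$ has coordinates $(t,q,\lambda)$, the
velocities are $(v,w)$, and $\cY=\partial_t$. For $\lag=\frac12v^2-V(q,\lambda)$ and
$H=\frac12v^2+V$,
\[
\Omega_{\cal L}=\dd q\wedge\dd v+\dd H\wedge\dd t\ ,\quad\omega=\dd q\wedge\dd v\ ,\quad
\gamma=-\dd H\ ,\quad\Tan^\perp C_0=\langle\partial_\lambda,\partial_w\rangle\ .
\]
The set $C_1$ is given by $\partial V/\partial\lambda=0$. Along it the solutions are $X+Y$,
with $X=\partial_t+v\,\partial_q-(\partial V/\partial q)\,\partial_v$ and
$Y\in\langle\partial_\lambda,\partial_w\rangle$.

\subsection{Example 1}

Take $V=\lambda q$, a particle held at the origin by a Lagrange multiplier. (The same
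chain of constraints occurs in \cite{LS}.) Then
\[
C_1=\{q=0\}\ ,\quad C_2=\{q=v=0\}\ ,\quad C_3=C_4=\{q=v=\lambda=0\}\ ,
\]
\[
\Tan^\perp C_1=\langle\partial_\lambda,\partial_w,\partial_v\rangle\ ,\quad
\Tan^\perp C_2=\Tan^\perp C_3=\ker\dd t\ ,
\]
and $\chi_{\partial_\lambda}=q$, $\chi_{\partial_w}=0$, $\chi_{\partial_v}=v$,
$\chi_{\partial_q}=\lambda$. All these distributions are spanned by coordinate fields, so the
rank hypotheses of \cite{LMMMR} hold, as do Assumptions \ref{a1} and \ref{a2}.

For $i=2$ we have $\Tan^\perp C_1\cap\Tan C_2=\langle\partial_\lambda,\partial_w\rangle$. The
functions (b) of \cite{LMMMR} are then $X(q)=v$ and $0$. They vanish on $C_2$, so Theorem 3
of that paper would give $C_3=C_2$, which is false. The remaining stability condition,
$(X+Y)(v)=-\lambda=0$, does not involve $Y$ at all.

On the other hand, $\partial_v$ is tangent to $C_1$, so it belongs to $N^{(2)}$, and Theorem
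\ref{main} gives the missing constraint $X(v)=-\lambda$. The Hamiltonian description on
$\cP=\{p_\lambda=0\}$ is the same, with $p_q$ in place of $v$ and with $w$ omitted.

\subsection{Example 2}

Take $V=\lambda q^2$. Now $C_1=\{q=0\}$ and $C_2=C_3=\{q=v=0\}$, and the rank hypotheses
of \cite{LMMMR} hold as before. But $\chi_{\partial_\lambda}=q^2$, so Assumption \ref{a2}
fails. For $i=1$ the functions (b) are $X(q^2)=2qv$ and $0$. They vanish on $C_1$, although
$C_2\neq C_1$. Hence Assumption \ref{a2} cannot be omitted, even at the first step.

\end{document}
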